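\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cz}{Calder\'on--Zygmund}

\begin{document}

\title{The $A_2$ theorem in a doubling metric space, one level set at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the linear $A_2$ bound for \cz\ operators in a geometrically doubling metric space with a doubling measure. It uses no dyadic cubes, no sparse families and no iteration. There are three parts: a pair of functions that majorize the averages of $f$ and $g$ on most of every ball; a covering of the set $\{|Tf|>t\}$ by balls on half of which $|Tf|$ is close to $t$; and an integration in $t$. The only results quoted without proof are the Vitali covering theorem and the Lebesgue differentiation theorem.
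\end{abstract}

\maketitle

\section{Introduction}

The usual approach to sharp weighted estimates goes through the following result of Conde-Alonso--Rey \cite{CR} and Lerner--Nazarov \cite{LN}.

\begin{theorem}\label{sparse}
Let $T$ be a \cz\ operator in $\mathbb R^n$, and let $f$ be bounded and compactly supported. Then for some sparse family $\mathcal S$ of cubes
\[
|Tf|\le C\sum_{Q\in\mathcal S}\av{|f|}{Q}\one_Q\quad\text{a.e.}
\]
\end{theorem}

Brackets denote averages, and ``sparse'' means that the cubes have pairwise disjoint subsets of proportional measure. By an argument of Cruz-Uribe--Martell--P\'erez \cite{CMP}, Theorem \ref{sparse} implies the $A_2$ theorem: the norm of $T$ in $L^2(w)$ is at most linear in the $A_2$ characteristic of $w$.

The $A_2$ theorem was first proved by Hyt\"onen \cite{Hyt}. Nazarov--Reznikov--Volberg \cite{NRV} extended it to metric spaces, using random lattices, a decomposition into dyadic shifts, and Bellman functions. The sparse approach began with Lerner \cite{Ler1}, and it was shortened in turn by Lacey \cite{Lac}, Lerner \cite{Ler2} and Lerner--Ombrosi \cite{LO}. For spaces of homogeneous type see Anderson--Vagharshakyan \cite{AV}, Karagulyan \cite{Kar}, Volberg--Zorin-Kranich \cite{VZ} and Lorist \cite{Lor}.

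The simplest proof known to us in a metric space is that of \cite{LO}, in the form given in \cite{Lor}. It has four stages: the weak type $(1,1)$ of $T$; the construction of dyadic systems \cite{Chr,HK}; a recursive selection of the sparse family; and the weighted estimate of the sparse operator. Dyadic cubes are avoided in \cite{CDPV}, but the recursion remains, and runs there over Whitney coverings.

We remove the second and third stages altogether. They are replaced by two lemmata about a single ball, from which we deduce directly that
\begin{equation}\label{form}
\int_X|Tf|\,|g|\,d\mu\le C\int_X\cM(f,g)\,d\mu,
\qquad
\cM(f,g)(x):=\sup_{B\ni x}\av{|f|}{B}\av{|g|}{B}.
\end{equation}

Inequality \eqref{form} is not new. The operator $\cM$ comes from \cite{LOPTT}, and the right side is known to be comparable to the supremum of sparse forms \cite[Remark 1.5]{CDO}. Lerner \cite{Ler3} recently derived the one-sided $A_2$ theorem from a one-sided version of \eqref{form}, which he proves by a sparse recursion. Our passage from \eqref{form} to weights is the argument of \cite{CMP}, with the modified maximal function of Nazarov--Treil--Volberg \cite{NTV}. The local estimate \eqref{local} below is also standard, see \cite{JT,Ler1}, and using it in place of maximal truncations follows \cite{Ler1,LO}. Covering level sets by balls is the idea of the good-$\lambda$ method \cite{CF}; see \cite{Kar2,CLR} for recent versions with medians. What we believe to be new is the pair of Lemmata \ref{split} and \ref{level}, and their combination by the layer-cake formula.

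\subsection{Structure of the paper}
After the standard facts of Section \ref{first}, the argument goes as follows.
\begin{enumerate}
\item In Section \ref{second} we find functions $a,b$ with $ab\le C\cM(f,g)$ which majorize the averages of $|f|$ and $|g|$ on three quarters of every ball.
\item In Section \ref{third} we cover $\{|Tf|>t\}$ by balls on half of which $|Tf|$ differs from $t$ by at most a multiple of the average of $|f|$.
\item In Section \ref{appl} we integrate in $t$, obtain \eqref{form}, and insert the weight.
\end{enumerate}
Section \ref{weaksec} reproduces the classical proof of the weak type $(1,1)$ of $T$. The result we prove is the main theorem of \cite{NRV}.

\begin{theorem}[$A_2$ theorem]\label{main}
Let $X$ be a geometrically doubling metric space with a doubling measure $\mu$, and let $T$ be a \cz\ operator. Then for every $w\in A_{2,\mu}$
\[
\|T\|_{L^2(w\,d\mu)\to L^2(w\,d\mu)}\le C\,[w]_{2,\mu}.
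\]
\end{theorem}

The definitions are given in Sections \ref{first}, \ref{third} and \ref{appl}. Throughout, $C$ depends only on the doubling constant of $\mu$, the constants in the kernel conditions, and the norm of $T$ in $L^2(\mu)$. The space may be bounded or unbounded, and $\mu$ may have atoms.

\section{First step: a covering lemma}\label{first}

We write $|xy|$ for the distance in $X$. Every ball $B=B(y,r)=\{x:|xy|<r\}$ comes with a fixed center and radius.

\begin{defin}
A Borel measure $\mu$ is \emph{doubling} if $0<\mu(B(y,2r))\le C\mu(B(y,r))<\infty$ for all $y$ and $r$.
\end{defin}

Geometric doubling (a ball contains boundedly many disjoint balls of half its radius) follows from this, and we will not need it separately. Note that any disjoint family of balls is countable.

Fix a number $\kappa\ge5$, to be specified in Section \ref{third}. For $B=B(y,r)$ put $B^*=B(y,\kappa r)$, and choose $D$ so that
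\[
\mu(B^*)\le D\mu(B)\quad\text{for all balls }B.
\]
Averages $\av{h}{B}$, and expressions such as ``half of $B$'', refer to $\mu$. A \emph{test function} is a bounded measurable function with bounded support. We quote two facts \cite[Theorems 1.2 and 1.8]{Hei}.
\begin{itemize}
\item[(V)] A family of balls with bounded radii has a disjoint subfamily $\{B_i\}$ such that the balls $B_i^*$ cover the union of the whole family.
\item[(L)] If $h$ is integrable on balls, then $\av{h}{B(y,r)}\to h(y)$ as $r\to0$ for a.e.\ $y$.
\end{itemize}

\begin{lemma}\label{cover}
Let $\nu,\rho$ be Borel measures, and let $U$ be a union of balls $B$ each of which satisfies $\nu(B^*)\le\rho(B)$. Then $\nu(U)\le\rho(X)$.
\end{lemma}

\begin{proof}
Let $U_n$ be the union of those balls that have radius at most $n$. By (V), $\nu(U_n)\le\sum\nu(B_i^*)\le\sum\rho(B_i)\le\rho(X)$. Now let $n\to\infty$.
\end{proof}

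For a measure $\nu$ that is positive and finite on balls, put
\[
M_\nu h(x)=\sup_{B\ni x}\frac1{\nu(B^*)}\int_B|h|\,d\nu .
\]
Lemma \ref{cover} with $d\rho=s^{-1}|h|\,d\nu$ gives $\nu\{M_\nu h>s\}\le s^{-1}\|h\|_{L^1(\nu)}$. Since $M_\nu h\le s/2+M_\nu(h\one_{\{|h|>s/2\}})$, it follows that
\begin{equation}\label{maxL2}
\|M_\nu h\|_{L^2(\nu)}^2\le4\int_0^\infty\!\int_{\{|h|>s/2\}}|h|\,d\nu\,ds=8\|h\|_{L^2(\nu)}^2 .
\end{equation}
The usual maximal function $Mh(x)=\sup_{B\ni x}\av{|h|}{B}$ is at most $DM_\mu h(x)$, so
\begin{equation}\label{maxweak}
\mu\{Mh>s\}\le Ds^{-1}\|h\|_{L^1(\mu)}.
\end{equation}

\section{Second step: separating $f$ from $g$}\label{second}

The operator $T$ plays no role in this section. Put $\Lambda=8D^3$.

\begin{lemma}\label{split}
For any test functions $f,g$ there are bounded Borel functions $a,b\ge0$ such that $ab\le\Lambda^2\cM(f,g)$ and, for every ball $B$,
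\[
a\ge\av{|f|}{B^*}\quad\text{and}\quad b\ge\av{|g|}{B^*}
\qquad\text{on at least three quarters of }B.
\]
\end{lemma}

\begin{proof}
Let $M_{\le r}$ be defined like $M$, but using only balls of radius at most $r$. Call a rational $r>0$ \emph{admissible at $x$} if
\[
M_{\le r}f(x)\,M_{\le r}g(x)\le\Lambda^2\cM(f,g)(x).
\]
Let $a(x)$ and $b(x)$ be the suprema of $M_{\le r}f(x)$ and of $M_{\le r}g(x)$ over the admissible $r$, with $\sup\emptyset=0$. These are Borel functions, since all the maximal functions involved are lower semicontinuous. Both $M_{\le r}f$ and $M_{\le r}g$ increase with $r$. Comparing any two admissible radii with the larger of them, we get $ab\le\Lambda^2\cM(f,g)$.

Now let $B$ have radius $s$, and pick a rational $r\in[\kappa s,2\kappa s]$. A ball of radius at most $r$ that meets $B$ lies in $B^{**}$, because $4\kappa+1\le\kappa^2$. So on $B$
\[
\av{|f|}{B^*}\le M_{\le r}f\le M(f\one_{B^{**}}).
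\]
By \eqref{maxweak}, the right side is at most $\Lambda\av{|f|}{B^{**}}$ outside a set of measure at most $D\mu(B^{**})/\Lambda\le\mu(B)/8$. The same holds for $g$. Hence on three quarters of $B$
\[
M_{\le r}f\,M_{\le r}g\le\Lambda^2\av{|f|}{B^{**}}\av{|g|}{B^{**}}\le\Lambda^2\cM(f,g).
\]
At these points $r$ is admissible, so $a\ge\av{|f|}{B^*}$ and $b\ge\av{|g|}{B^*}$.
\end{proof}

\begin{remark}
The obvious choice $a=Mf$, $b=Mg$ would put $\int Mf\,Mg\,d\mu$ on the right of \eqref{form}, and would lead to $[w]_{2,\mu}^2$. Giving up a quarter of each ball is what saves one power.
\end{remark}

\section{Main definition and lemma}\label{third}

\begin{defin}
Let $\lambda(x,r)>0$ be increasing and doubling in $r$, with $\mu(B(x,r))\le C\lambda(x,r)$. A \emph{\cz\ kernel} is a function $K$ such that, for some $\ep>0$, some $\kappa$, and all $y\ne z$,
\begin{align*}
|K(y,z)|+|K(z,y)|&\le\frac{C}{\lambda(y,|yz|)},\\
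|K(x,z)-K(y,z)|+|K(z,x)-K(z,y)|&\le\frac{C\,|xy|^\ep}{|yz|^\ep\lambda(y,|yz|)}
\quad\text{if }|yz|\ge\kappa|xy|.
\end{align*}
A \emph{\cz\ operator} is a bounded linear operator $T$ in $L^2(\mu)$ such that for every test function $h$
\[
Th(x)=\int K(x,z)h(z)\,d\mu(z)\quad\text{for a.e. }x\notin\supp h.
\]
\end{defin}

\begin{remark}
It is enough to assume the last formula for Lipschitz $h$. Indeed, a test function is an $L^2$ limit of Lipschitz functions supported in an arbitrarily small neighborhood of its support.
\end{remark}

Increasing $\kappa$ only weakens the assumption. So we take $\kappa\ge5$ and use this $\kappa$ in Section \ref{first}. Put $\theta=\kappa^{-\ep}<1$, and consider concentric balls $B_k=B(y,\kappa^kr)$, $k\in\mathbb Z$. If $z\in B_j\setminus B_{j-1}$, then $\mu(B_j)\le D\mu(B_{j-1})\le C\lambda(y,|yz|)$. For such $z$, and for $x\in B_{k-1}$ with $k<j$, we therefore have
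\begin{gather}
|K(y,z)|\le\frac{C}{\mu(B_j)},\label{size}\\
|K(x,z)-K(y,z)|+|K(z,x)-K(z,y)|\le\frac{C\theta^{j-k}}{\mu(B_j)}.\label{smooth}
\end{gather}
We also need the classical estimate of Coifman--Weiss \cite{CW}, whose proof is recalled in Section \ref{weaksec}: for test functions $h$ and $s>0$,
\begin{equation}\label{weak}
\mu\{|Th|>s\}\le Cs^{-1}\|h\|_{L^1(\mu)}.
\end{equation}

\begin{lemma}[Main lemma]\label{level}
Let $f$ be a test function and let $t>0$. Almost every point $y$ of the set $\{|Tf|>t\}$ is the center of a ball $B$ such that
\[
\bigl|\,|Tf|-t\,\bigr|\le C_1\av{|f|}{B^*}\quad\text{on at least half of }B.
\]
The constant $C_1$ does not depend on $f$, $t$ or $y$.
\end{lemma}

\begin{proof}
By (L) we may assume that $y$ is a density point of $\{|Tf|>t\}$. For $k\in\mathbb Z$ put $B_k=B(y,\kappa^k)$ and
\[
m_k=\av{|f|}{B_k},\qquad
\tau_k=\sum_{j\ge k}\theta^{j-k}m_j,\qquad
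\phi_k=\int_{X\setminus B_k}K(y,z)f(z)\,d\mu(z).
\]
All these are finite, since $f$ is a test function.

Write $Tf=T(f\one_{B_k})+T(f\one_{X\setminus B_k})$. By \eqref{weak} and doubling, the first term has modulus at most $Cm_k$ on at least half of $B_{k-1}$. By \eqref{smooth}, the second term differs from $\phi_k$ by at most $C\sum_{j>k}\theta^{j-k}m_j$ a.e.\ on $B_{k-1}$. Also, $|\phi_{k-1}-\phi_k|\le Cm_k$ by \eqref{size}. So there is a constant $A>0$ such that, for all $k$,
\begin{equation}\label{local}
|\phi_{k-1}-\phi_k|\le Am_k,\qquad\text{and}\qquad
|Tf-\phi_k|\le A\tau_k\ \text{ on at least half of }B_{k-1}.
\end{equation}
Put $u_k=|\phi_k|+A\tau_k$. Then
\begin{equation}\label{env}
u_k-2A\tau_k\le|Tf|\le u_k\quad\text{on at least half of }B_{k-1}.
\end{equation}
Thus it suffices to find one $k$ for which
\begin{equation}\label{goal}
|u_k-t|+\tau_k\le Cm_k,
\end{equation}
and to take $B=B_{k-1}$, so that $B^*=B_k$.

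For all sufficiently negative $k$ we have $|Tf|>t$ on more than half of $B_{k-1}$, and so $u_k>t$ by \eqref{env}. Suppose first that $u_k\le t$ for some $k$, and take the least such $k$. Then $u_k\le t<u_{k-1}$. Since $\tau_{k-1}=m_{k-1}+\theta\tau_k$ and $m_{k-1}\le Dm_k$,
\[
0\le t-u_k<u_{k-1}-u_k\le Am_k+A(\tau_{k-1}-\tau_k)\le A(1+D)m_k-A(1-\theta)\tau_k .
\]
Moving the last term to the left gives \eqref{goal}.

Otherwise $u_k>t$ for all $k$. Take $k$ with $\supp f\subset B_k$. Then $\phi_k=0$, and $m_j\le m_k$ for $j\ge k$. Hence $0<u_k-t<A\tau_k\le Am_k/(1-\theta)$, and \eqref{goal} holds again.
\end{proof}

\begin{remark}[Discussion]
In general the tail $\tau_k$ is much larger than the single average $m_k$, and this is the obstacle to localizing $T$. But the bound $u_k$ can grow as the ball shrinks only at a scale where $\tau_k\le Cm_k$. It has to grow in order to cross the level $t$, so at the crossing the tail is harmless.
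\end{remark}

\section{Application}\label{appl}

\subsection{The unweighted inequality}

\begin{theorem}\label{formthm}
Inequality \eqref{form} holds for all test functions $f$ and $g$.
\end{theorem}

\begin{proof}
Take $a,b$ from Lemma \ref{split}. For $t>0$ put
\[
H_t=\bigl\{x:\ \bigl|\,|Tf(x)|-t\,\bigr|\le C_1a(x)\bigr\}.
\]
Let $B$ be any of the balls given by Lemma \ref{level} for this $t$. The conclusions of Lemmata \ref{split} and \ref{level} hold together on at least a quarter of $B$. Every point of this quarter belongs to $H_t$ and satisfies $b\ge\av{|g|}{B^*}$. Hence
\[
\int_{B^*}|g|\,d\mu\le D\mu(B)\av{|g|}{B^*}\le4D\int_{B\cap H_t}b\,d\mu .
\]
These balls cover almost all of $\{|Tf|>t\}$. Lemma \ref{cover} with $d\nu=|g|\,d\mu$ and $d\rho=4Db\one_{H_t}\,d\mu$ gives
\[
\int_{\{|Tf|>t\}}|g|\,d\mu\le4D\int_{H_t}b\,d\mu .
\]
Integrate this over $t>0$. For fixed $x$, the values of $t$ with $x\in H_t$ form an interval of length at most $2C_1a(x)$. So by Tonelli's theorem
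\[
\int_X|Tf|\,|g|\,d\mu\le8DC_1\int_Xab\,d\mu\le8DC_1\Lambda^2\int_X\cM(f,g)\,d\mu.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{defin}
A function $w$, positive and finite a.e., belongs to $A_{2,\mu}$ if
\[
[w]_{2,\mu}:=\sup_B\av{w}{B}\av{w^{-1}}{B}<\infty .
\]
\end{defin}

Put $\sigma=w^{-1}$, and denote the measures $w\,d\mu$ and $\sigma\,d\mu$ by $w$ and $\sigma$ as well. Let $f,g$ be test functions. If $x\in B$, then
\[
\av{|f|}{B}\le\frac{\sigma(B^*)}{\mu(B)}M_\sigma(fw)(x)\le D\av{\sigma}{B^*}M_\sigma(fw)(x),
\]
and likewise $\av{|g|}{B}\le D\av{w}{B^*}M_w(g\sigma)(x)$. Therefore
\[
\cM(f,g)\le D^2[w]_{2,\mu}\,M_\sigma(fw)\,M_w(g\sigma).
\]
Since $\sigma^{1/2}w^{1/2}=1$, Theorem \ref{formthm}, the Cauchy--Schwarz inequality and \eqref{maxL2} give
\begin{align*}
\int_X|Tf|\,|g|\,d\mu
&\le C[w]_{2,\mu}\|M_\sigma(fw)\|_{L^2(\sigma)}\|M_w(g\sigma)\|_{L^2(w)}\\
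&\le8C[w]_{2,\mu}\|f\|_{L^2(w)}\|g\|_{L^2(\sigma)} .
\end{align*}
Take $g=|Tf|w\one_{S_n}$, where $S_n=\{x\in B(x_0,n):|Tf(x)|+w(x)\le n\}$, and let $n\to\infty$. We obtain $\|Tf\|_{L^2(w)}\le8C[w]_{2,\mu}\|f\|_{L^2(w)}$. Test functions are dense in $L^2(w)$, so the theorem follows. \qed

\begin{remark}
Sparse methods give more than Theorem \ref{main}: they yield pointwise bounds, and they apply to kernels with a Dini modulus of continuity. We claim neither. The identity $\tau_{k-1}=m_{k-1}+\theta\tau_k$ uses the H\"older condition, which is the one assumed in \cite{NRV}.
\end{remark}

\section{Weak type via the \cz\ decomposition}\label{weaksec}

Nothing in this section is new. We prove \eqref{weak}, which is also the starting point of \cite{LO,Lor}, so that the reader can see the whole argument. Norms are taken with respect to $\mu$.

By homogeneity let $s=1$. We may assume that $\|h\|_1<\mu(X)$, since otherwise \eqref{weak} is trivial. Then every ball of sufficiently large radius centered in $\supp h$ has measure greater than $\|h\|_1$. Together with (L), this shows that almost every $y$ with $|h(y)|>1$ is the center of a ball $P$ with
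\[
\av{|h|}{P}>1\ge\av{|h|}{P^*},
\]
and that the radii of these balls are bounded. By (V), choose among them disjoint balls $P_1,P_2,\dots$ such that $|h|\le1$ a.e.\ outside $\bigcup P_i^*$. Note that $\sum\mu(P_i)\le\|h\|_1$. Put
\[
V_i=P_i^*\setminus\bigcup_{j<i}P_j^*,\qquad
c_i=\frac1{\mu(P_i)}\int_{V_i}h\,d\mu,\qquad
h_i=h\one_{V_i}-c_i\one_{P_i}.
\]
We have $|c_i|\le D$ and $\sum_{i\ge1}\|h_i\|_1\le2\|h\|_1$, and the series $\sum_{i\ge1}h_i$ converges in $L^2$. The function $h_0=h-\sum_{i\ge1}h_i$ satisfies $\|h_0\|_\infty\le1+D$ and $\|h_0\|_1\le\|h\|_1$. Hence $\|Th_0\|_2^2\le C\|h\|_1$.

For $i\ge1$ the function $h_i$ has mean zero and vanishes outside $P_i^*$. If $y_i$ is the center of $P_i$, then summing \eqref{smooth} over annuli gives
\[
\int_{X\setminus P_i^{**}}|Th_i|\,d\mu
\le\int|h_i(x)|\int_{X\setminus P_i^{**}}|K(z,x)-K(z,y_i)|\,d\mu(z)\,d\mu(x)\le C\|h_i\|_1 .
\]
By Chebyshev's inequality,
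\[
\mu\{|Th|>1\}\le4\|Th_0\|_2^2+\sum_{i\ge1}\mu(P_i^{**})+2\sum_{i\ge1}\int_{X\setminus P_i^{**}}|Th_i|\,d\mu\le C\|h\|_1 ,
\]
which is \eqref{weak}. \qed

\end{document}
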